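# Exact Landau levels and large flux densities in dark optical lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dark optical flux lattices produce Landau-like bands with little photon scattering. In the best schemes known, only the lowest band becomes exactly flat at strong coupling. We show that the entire Landau spectrum can be made exact. A Λ atom in suitably shaped light fields, together with a smooth scalar lattice, moves at strong coupling exactly like a charge in a uniform magnetic field. With finitely many beams, the relative error on all levels decreases faster than any power of the number of beams. The construction extends to any spin $J$ and multiplies the flux density by $2J$. With three beams per coupling and no scalar lattice, it gives an exactly flat ideal level with a gap of at least $3J/2$ recoil energies, about 30 kHz for dysprosium. We also bound the corrections and the photon scattering at finite intensity.

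---

Optical flux lattices (OFLs) create a magnetic field for neutral atoms through a periodic coupling of their internal states [1]. Nascimbene and Dalibard showed that an OFL can operate in the dark state of a Λ transition, which strongly reduces heating [2] (see also [3]). They found numerically a series of narrow, almost equidistant bands with Chern number 1. Sommer and Cooper then proved that lattices of this type can have the Aharonov–Casher form [4], so that their lowest band is exactly flat and ideal at strong coupling [5]. Burba, Borodinas and Juzeliūnas extended this result to a family of plane-wave configurations [6].

Two limitations remain. First, the magnetic field of these lattices is not uniform, and the excited bands disperse. For a smooth two-state texture this is unavoidable, because the field must vanish somewhere [1,7]. A position-dependent mass can flatten the first excited band, but not the higher ones [8]. Second, the flux density is about two quanta per squared wavelength, which keeps the gaps below one recoil energy. Lattices with more internal states improve both the uniformity and the flux density [1,9,10], but those schemes are not dark and their bands are not exactly flat.

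In this paper we remove both limitations. A dark OFL necessarily has points where the coupling vanishes [2]. We use these points as conical singularities of the texture, which allow a strictly uniform field. We also let the dark state extend over a full Zeeman manifold. All results are analytical and are derived in the two-dimensional, far-detuned model of Ref. [2].

***The atom-laser coupling.*** We consider a ground level of spin $J$ and set $s=2J$. We represent it by $s$ bosons in two modes $\hat a_\pm$, with $J\pm m_J$ bosons in each. The Hamiltonian is

$$
\hat H=\frac{\hat{\boldsymbol p}^2}{2m}+\hat V(\boldsymbol r)+U(\boldsymbol r),\qquad \hat V=V_0\,\hat b^\dagger\hat b,\qquad \hat b=\alpha_+\hat a_++\alpha_-\hat a_- . \tag{1}
$$

Here $\alpha_\pm(\boldsymbol r)$ are the light amplitudes and $U\ge0$ is an optional periodic scalar potential. For $s=1$, $\hat V$ is the Λ coupling of Ref. [2]. We explain below how a $J\to J-1$ transition provides it for $s\ge2$.

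Define the spinor $D=(\alpha_-,-\alpha_+)$. The eigenvalues of $\hat V$ are $V_0|D|^2$ times $0,1,\dots,s$. The dark state is the spin coherent state $D^{\otimes s}$, and we denote its projector by $P(\boldsymbol r)$.

We take three wave vectors $\boldsymbol k_j=K(\cos\frac{2\pi j}{3},\sin\frac{2\pi j}{3})$, $j=0,1,2$, and set $E_K=\hbar^2K^2/2m$. Let $\mathcal L$ be the triangular lattice of points $\boldsymbol a$ where the three phases $e^{i\boldsymbol k_j\cdot\boldsymbol a}$ have a common value $\chi(\boldsymbol a)$. Its unit cell has area $\mathcal A=8\pi^2/(3\sqrt3K^2)$. We call $D$ *admissible* if it is smooth, vanishes only on $\mathcal L$, and obeys

$$
D(\boldsymbol r+\boldsymbol a)=\mathrm{diag}(\chi,\chi^*)\,D(\boldsymbol r),\qquad D=\kappa\, z\,u+O(r^2)\quad(r\to0). \tag{2}
$$

Here $z=x+iy$, $\kappa\neq0$, and $u$ is a constant unit spinor. Lattice translations combined with spin rotations then commute with $\hat H$ and define a quasi-momentum $\boldsymbol q$.

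***Motion in the dark state.*** Restricting the energy to dark wave functions defines a Hamiltonian $\hat H_\infty$. Theorem 3 shows that it is the limit of $\hat H$ for $V_0\to\infty$. In derivations we set $\hbar=2m=1$ and write $\partial=\partial/\partial z$, $\bar\partial=\partial/\partial\bar z$. The Berry curvature $B$ and the geometric scalar potential $g$ of the spinor $D$ [11] are

$$
B=2(X-Y),\quad g=2(X+Y),\quad X=\frac{|\det(D,\bar\partial D)|^2}{|D|^4},\quad Y=\frac{|\det(D,\partial D)|^2}{|D|^4}. \tag{3}
$$

Both are multiplied by $s$ for the state $D^{\otimes s}$. With $\boldsymbol\Pi=-i\nabla-s\boldsymbol A$, $\mathrm{curl}\,\boldsymbol A=B$ and $Q=\Pi_x+i\Pi_y$, we have (appendix 1)

$$
\hat H_\infty=\boldsymbol\Pi^2+sg+U=Q^\dagger Q+s(g+B)+U. \tag{4}
$$

The mean of $B$ is $\bar B=2\pi/\mathcal A$. Each cell thus holds $s$ flux quanta, and the cyclotron energy is

$$
\hbar\omega_c=2s\bar B=\frac{3\sqrt3}{2\pi}\,sE_K. \tag{5}
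$$

We label bands by $j=1,2,\dots$ and call the group $j=ns+1,\dots,ns+s$ the *level* $n$.

Suppose that $0<B_-\le B\le B_+$ everywhere. The supersymmetry of the Pauli operator [4,12] then constrains all eigenvalues $\lambda_j(\boldsymbol q)$ of $Q^\dagger Q$:

$$
\lambda_1=\dots=\lambda_s=0,\qquad 2sB_-\le\lambda_{j+s}(\boldsymbol q)-\lambda_j(\boldsymbol q)\le 2sB_+ . \tag{6}
$$

Moreover, level $n$ is isolated and has Chern number 1 if $(n+1)B_->nB_+$. For $s=1$ this holds for every $n$, with isolation understood at fixed $\boldsymbol q$. These statements are proved in appendix 1.

***Band structure with three beams.*** We first use the amplitudes of the three-beam Λ lattice of Refs. [5,6]:

$$
D_0=(S_1,S_2^*),\qquad S_l=\sum_{j=0}^2e^{2\pi i jl/3}\,e^{i\boldsymbol k_j\cdot\boldsymbol r}. \tag{7}
$$

The beams propagate in the plane, so $K=2\pi/\lambda$ and $E_K$ is the recoil energy $E_r$.

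**Theorem 1.** *For $D=D_0$, $U=0$ and any $J$, the bands $E^\infty_j(\boldsymbol q)$ of $\hat H_\infty$ have the following properties.*

*(a) The lowest level is exactly flat and ideal. It has energy $2JE_r$ and contains $3\sqrt3\,J/\lambda^2$ states per unit area.*

*(b) For all $j$ and $\boldsymbol q$,*

$$
\tfrac32JE_r\le E^\infty_{j+2J}(\boldsymbol q)-E^\infty_j(\boldsymbol q)\le 2JE_r . \tag{8}
$$

*(c) The levels $n=0,1,2$ are isolated and have Chern number 1. For $J=1/2$, every band is separated from its neighbors at each $\boldsymbol q$ and has Chern number 1.*

Part (a) for $J=1/2$ is the result of Ref. [5]. Equation (8) places all spacings between $0.90\,\hbar\omega_c$ and $1.21\,\hbar\omega_c$.

*Proof.* The conditions $S_1=S_2=0$ hold only when the three phases coincide, that is, on $\mathcal L$. Admissibility then follows from the Taylor expansion

$$
D_0=D_*+O(r^3),\qquad D_*=\frac{3iK}{\sqrt2}\Big(z\,u+\frac{iK}{4}\bar z^2\,v\Big), \tag{9}
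$$

where $u=(1,-1)/\sqrt2$ and $v=(1,1)/\sqrt2$.

With indices taken modulo 3, we have $\bar\partial S_l=\frac{iK}{2}S_{l+1}$, $\partial S_l=\frac{iK}{2}S_{l-1}$ and $\sum_lS_{l+1}S_l^*=0$. These relations give

$$
\det(D_0,\bar\partial D_0)=-\tfrac{iK}{2}|D_0|^2,\qquad \det(D_0,\partial D_0)=\tfrac{iK}{2}S_2S_1^*,\qquad D_0^\dagger\bar\partial D_0=0 .
$$

Hence $g+B=K^2$, and

$$
B=\frac{K^2}{2}\left[1-\frac{|S_1|^2|S_2|^2}{(|S_1|^2+|S_2|^2)^2}\right]\in\left[\frac{3K^2}{8},\frac{K^2}{2}\right]. \tag{10}
$$

Therefore $\hat H_\infty=sK^2+Q^\dagger Q$. Equation (6) and the criterion below it give the flatness, (b) and (c).

Since $D_0^\dagger\bar\partial D_0=0$, the lowest level consists of the states $f(z)D_0^{\otimes s}$, where $f$ is meromorphic with poles of order at most $s$ on $\mathcal L$. This space is closed under multiplication by $z$, which is the property defining an ideal (vortexable) level [13]. ∎

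***Exact Landau levels.*** The field (10) never vanishes, although $D_0$ has only two components. The obstruction of Refs. [1,7] is that a smooth map from a torus to the Bloch sphere cannot have a positive Jacobian everywhere. By Eq. (9), the present texture behaves as $\bar z^2/z=re^{-3i\varphi}$ near a zero. It winds three times around a point of the sphere with a finite, nonzero Jacobian, and it is not differentiable there. The obstruction therefore does not apply.

A positive field can be made uniform by a change of coordinates. This is Moser's argument [14], and Ref. [7] used such deformations in momentum space for models with three or more bands. In appendix 2 we carry it out while preserving the conical points, so that the light amplitudes and the scalar potential remain smooth.

**Theorem 2.** *There exist an admissible spinor $D_{\rm L}$, a smooth periodic function $w>0$ and a constant $e_0$, all independent of $J$, with the following properties.*

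*(a) For $D=D_{\rm L}$ and $U=sw$, the operator $\hat H_\infty-se_0$ is gauge equivalent to the Landau Hamiltonian. All levels are exactly flat, have Chern number 1, and lie at*

$$
E^\infty=se_0+\big(n+\tfrac12\big)\hbar\omega_c,\qquad n=0,1,2,\dots \tag{11}
$$

*(b) For every sufficiently large $M$, one can replace $D_{\rm L}$ and $w$ by finite sums of plane waves with $|\boldsymbol k|\le MK$, such that every band of every level $n$ obeys*

$$
\left|\frac{E^\infty_j(\boldsymbol q)-se_0}{(n+\frac12)\hbar\omega_c}-1\right|\le\varepsilon_M . \tag{12}
$$

*The error $\varepsilon_M$ is independent of $n$, $\boldsymbol q$ and $J$, and it decreases faster than any power of $M$.*

Part (a) already holds for a Λ atom. The Landau orbitals, multiplied by the local dark state, are then exact eigenstates of $\hat H_\infty$.

Part (b) uses $O(M^2)$ beams. Light of wavelength $\lambda$ supplies their in-plane wave vectors if $MK=2\pi/\lambda$, which gives the flux density

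$$
n_\phi=\frac{3\sqrt3\,J}{M^2\lambda^2}. \tag{13}
$$

A large spin thus improves accuracy and flux density at the same time. For $M\sim J^\gamma$ with $0<\gamma<1/2$, the flux density grows as $J^{1-2\gamma}$, while the error on the whole spectrum decreases faster than any power of $J$.

***Finite light intensity.*** Both theorems rely on points where the dark and bright states are degenerate, so adiabatic following cannot be taken for granted. The next result, proved in appendix 3, controls the full Hamiltonian (1).

**Theorem 3.** *For the lattices of Theorems 1 and 2, there are constants $c,C>0$, independent of $J$, $M$, $j$, $\boldsymbol q$ and $V_0$, with the following property. If $\mathcal E=E_j^\infty(\boldsymbol q)\le c\sqrt{V_0E_K}$, then the $j$th eigenvalue and eigenstate of $\hat H$ satisfy*

$$
0\le\mathcal E-E_j(\boldsymbol q)\le\frac{C\,\mathcal E^2}{\sqrt{V_0E_K}},\qquad
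\langle\hat V\rangle\le C s\,\mathcal E\sqrt{\frac{E_K}{V_0}},\qquad
\langle 1-P\rangle\le \frac{Cs\,\mathcal E}{V_0}. \tag{14}
$$

*Each isolated level keeps its Chern number for sufficiently large $V_0$.*

The last bound has the $1/V_0$ form found numerically in Ref. [2].

For level $n$ we have $\mathcal E\le C(n+1)sE_K$. Finite intensity therefore adds at most $C(n+1)s\sqrt{E_K/V_0}$ to the relative error (12). For a linewidth $\Gamma$ and a detuning $\Delta$, the lattice light is scattered at the rate $\Gamma_{\rm sc}=(\Gamma/\Delta)\langle\hat V\rangle/\hbar$, so that

$$
\frac{\Gamma_{\rm sc}}{\omega_c}\le C\,\frac{\Gamma}{\Delta}\,(n+1)\,s\,\sqrt{\frac{E_K}{V_0}} . \tag{15}
$$

A coupling $V_0\propto J^2E_K$ is thus sufficient to keep these relative errors fixed as $J$ increases.

***Implementation.*** The coupling (1) is compatible with the natural Clebsch–Gordan coefficients. On a $J\to J-1$ transition, the dipole operators for $\sigma_-$, $\pi$ and $\sigma_+$ light are proportional to $\hat a_+^2$, $-\sqrt2\,\hat a_+\hat a_-$ and $\hat a_-^2$. With a linear Zeeman effect, a single frequency difference puts all pairs of neighboring sublevels at Raman resonance.

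A $\sigma_-$ field proportional to $\alpha_+$ and a $\pi$ field proportional to $\alpha_-$ then realize the excitation operator $\hat a_+\hat b$. A second pair of fields, $\pi$ and $\sigma_+$, realizes $\hat a_-\hat b$. If the two pairs have well separated blue detunings, their light shifts add. For equal weights the sum is proportional to

$$
\hat b^\dagger(\hat a_+^\dagger\hat a_++\hat a_-^\dagger\hat a_-)\hat b=(s-1)\,\hat b^\dagger\hat b. \tag{16}
$$

Equal weights are not essential, since the proofs use only $\hat VP=0$ and $\hat V\ge V_0|D|^2(1-P)$.

Consider the 696 nm line of dysprosium proposed in Ref. [2], for which $J=8$ and $E_r\simeq h\times2.5$ kHz. Theorem 1 gives $41.6$ flux quanta per $\lambda^2$ and a gap of at least $12E_r\simeq h\times30$ kHz. The square lattice of Ref. [2] has 2 flux quanta per $\lambda^2$ and $\hbar\omega_c\simeq h\times1.6$ kHz.

Some practical questions lie outside the model. A beam polarized in the plane contains both circular components. When the full manifold is used, the unwanted component must be detuned by the Zeeman splitting and its light shift compensated. The fields of Theorem 2 require tilted beams, and hence tight confinement along the third axis. The scalar lattice adds its own far-detuned scattering to Eq. (15). Finally, we have not evaluated $\varepsilon_M$ or the constants of Theorem 3, so these two results establish convergence rates rather than experimental parameters.

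In conclusion, the zeros of a dark OFL allow it to reproduce the complete Landau Hamiltonian, even with two ground states. A spin coherent dark state raises the flux density and the gap in proportion to $J$, while the lowest level stays exactly flat and ideal. For bosons with repulsive contact interactions, such a level has the Laughlin state as an exact ground state at half filling [13]. This state is now available at $2J$ times the density of the corresponding Λ lattice.

---

## END MATTER

### 1. Dark Hamiltonian and level spacings

Let $\rho(\boldsymbol r)$ be the distance to $\mathcal L$, and complete $u$ into an orthonormal basis $(u,v)$. Near the origin $D\propto u+\zeta v$, where $\zeta$ is a smooth function of order $r^2$ divided by $\kappa z+O(r^2)$. Hence $\zeta=O(r)$, $\nabla\zeta=O(1)$ and $\nabla\nabla\zeta=O(1/r)$. In this region

$$
X=\frac{|\bar\partial\zeta|^2}{(1+|\zeta|^2)^2},\qquad Y=\frac{|\partial\zeta|^2}{(1+|\zeta|^2)^2}. \tag{17}
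$$

Around any point we can therefore choose a unit spinor $d\propto D$ such that

$$
|\nabla d|\le C,\qquad|\nabla\nabla d|\le C/\rho,\qquad |D|\ge c\rho. \tag{18}
$$

In such a gauge $\boldsymbol A=i\,d^\dagger\nabla d$ is bounded, so the zeros carry no point flux.

To compute the mean field, we use instead the singular gauge $d=D/|D|$. There $\boldsymbol A$ is periodic and equals $-\nabla\varphi+O(1)$ near the origin. Stokes' theorem on the punctured cell gives $\int B\,d^2r=2\pi$.

For $\psi=f\,d^{\otimes s}$, the dark component of $-i\nabla\psi$ has amplitude $\boldsymbol\Pi f$. The orthogonal component has squared norm $sg|f|^2$. This proves the first form of Eq. (4). The second follows from $[\Pi_x,\Pi_y]=isB$, which gives

$$
Q^\dagger Q=\boldsymbol\Pi^2-sB,\qquad QQ^\dagger=Q^\dagger Q+2sB. \tag{19}
$$

We now prove Eq. (6). Since $B$ is bounded and periodic, a gauge transformation brings $\boldsymbol A$ to the form $\bar{\boldsymbol A}+\boldsymbol A'$. Here $\bar{\boldsymbol A}$ generates the uniform field $\bar B$, and $\boldsymbol A'$ is bounded and periodic. The lattice symmetries become the usual magnetic translations.

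Replace $\boldsymbol A'$ by $t\boldsymbol A'$, with $0\le t\le1$. The field stays in $[B_-,B_+]$. At fixed $\boldsymbol q$, the operator $Q$ changes by a compact operator from the Sobolev space $H^1$ to $L^2$. Its index therefore keeps the value $s$ that it has for the Landau problem at $t=0$.

By Eq. (19), $QQ^\dagger\ge2sB_->0$. Thus $Q^\dagger$ has no kernel, and $Q$ has exactly $s$ zero modes. The nonzero spectra of $Q^\dagger Q$ and $QQ^\dagger$ coincide, so $\lambda_{j+s}$ is the $j$th eigenvalue of $QQ^\dagger$. The min-max principle applied to Eq. (19) gives Eq. (6).

By iteration, level $n$ lies in $[2nsB_-,2nsB_+]$ for every $t$. If $(n+1)B_->nB_+$, it is separated from both neighboring levels throughout the deformation. Its Chern number is then that of a Landau level. For $s=1$, Eq. (6) itself keeps every direct gap open for all $t$, with the same conclusion.

### 2. Construction of a uniform field

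*Rotational symmetry near the zeros.* Let $\eta$ be a smooth cutoff equal to 1 for $r\le\delta$ and to 0 for $r\ge2\delta$, with $|\nabla\eta|\le C/\delta$. Set

$$
D_1=D_0+\eta\,(D_*-D_0)
$$

near the origin, and extend this modification to $\mathcal L$ by Eq. (2).

For $r\le2\delta$, we have $D_1-D_*=O(r^3)$ with gradient $O(r^2)$, uniformly in $\delta$. Hence $\zeta$ differs from $\frac{iK}{4}\bar z^2/z$ by $O(r^2)$, with gradient $O(r)$. Equation (17) gives $B_1=3K^2/8+O(\delta)$ on this disk. Outside the disk, Eq. (10) applies.

We fix $\delta$ small enough that $D_1$ is admissible and $B_1>0$ everywhere. For $r\le\delta$,

$$
B_1=\frac{3K^2/8}{(1+K^2r^2/16)^2},
$$

so $B_1$ is smooth on the whole torus.

*Change of coordinates.* The function $F=\bar B-B_1$ has zero mean, so it is the divergence of a smooth periodic vector field $\boldsymbol\beta$. We can choose $\boldsymbol\beta$ radial near the origin, as follows. On $r<\delta$, the field

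$$
\boldsymbol\beta_{\rm rad}=\boldsymbol r\int_0^1\tau\,F(\tau\boldsymbol r)\,d\tau
$$

also has divergence $F$. Thus $\boldsymbol\beta-\boldsymbol\beta_{\rm rad}=\boldsymbol e_z\times\nabla\theta$ on this disk, for a smooth function $\theta$. We subtract $\boldsymbol e_z\times\nabla(\eta'\theta)$ from $\boldsymbol\beta$, where $\eta'$ is a cutoff supported in the disk and equal to 1 near its center.

Let $\varrho_t=(1-t)\bar B+tB_1>0$, and let $\Phi_t$ be the flow of $\boldsymbol v_t=\boldsymbol\beta/\varrho_t$. The continuity equation $\partial_t\varrho_t+\nabla\cdot(\varrho_t\boldsymbol v_t)=0$ holds by construction. Consequently $\Phi=\Phi_1$ satisfies

$$
B_1(\Phi(\boldsymbol r))\,\det\nabla\Phi(\boldsymbol r)=\bar B. \tag{20}
$$

The map $\Phi$ is a smooth diffeomorphism that commutes with lattice translations. Near the origin, $\boldsymbol v_t$ is $\boldsymbol r$ times a smooth function of $r^2$. Hence $\Phi(z)=z\,\mu(r^2)$ there, with $\mu$ smooth and positive.

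We define $D_{\rm L}=D_1\circ\Phi$, which is admissible. Berry curvature transforms as a density, so Eq. (20) states that $B_{\rm L}=\bar B$.

Near the origin, $\zeta=iR(r)e^{-3i\varphi}$ with $R=Kr\mu(r^2)/4$. Therefore

$$
g_{\rm L}=\frac{R'^2+9R^2/r^2}{(1+R^2)^2},
$$

which is a smooth function of $r^2$. Thus $g_{\rm L}$ is smooth everywhere. We choose $e_0>\max g_{\rm L}$ and $w=e_0-g_{\rm L}$. Equation (4) becomes $\hat H_\infty=\boldsymbol\Pi^2+se_0$, with the uniform field $s\bar B$. This proves Theorem 2(a).

*Finitely many beams.* The two components of $D_{\rm L}$ are $e^{\pm i\boldsymbol k_0\cdot\boldsymbol r}$ times smooth periodic functions. Truncate their Fourier series, and that of $w$, at $|\boldsymbol k|\le MK$. The errors and their first two derivatives are bounded by a number $\epsilon$ that decreases faster than any power of $M$. In particular, the truncated function $w_M$ is positive for large $M$.

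Truncation can destroy the zeros, so we restore them. Up to $O(r^2)$, the functions $S_0,S_1,S_2$ equal $3$, $\frac{3iK}{2}z$, $\frac{3iK}{2}\bar z$. Adding $O(\epsilon)$ multiples of them to the first component, and of their conjugates to the second, restores the value and gradient of $D_{\rm L}$ at the origin.

The resulting spinor $D_M$ differs from $D_{\rm L}$ by $O(\epsilon\rho^2)$, with gradient $O(\epsilon\rho)$ and second derivatives $O(\epsilon)$. For large $M$ it is admissible and satisfies Eq. (18) with constants independent of $M$. Near the zeros, $\zeta$ changes by $O(\epsilon r)$ and $\nabla\zeta$ by $O(\epsilon)$. Equations (3) and (17) then give, uniformly in space,

$$
B_M=\bar B+O(\epsilon),\qquad g_M+B_M+w_M=e_0+\bar B+O(\epsilon).
$$

By Eq. (6), level $n$ of $Q^\dagger Q$ lies at $2ns[\bar B+O(\epsilon)]$. Equation (4) now gives

$$
E_j^\infty=se_0+(2n+1)\,s\,[\bar B+O(\epsilon)],
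$$

which is Eq. (12) with $\varepsilon_M=O(\epsilon)$.

The residual potential of order $s\epsilon$ can be switched off without closing the gaps around level $n$, provided $n<c/\varepsilon_M$. For $s=1$ no condition on $n$ is needed. These levels thus have Chern number 1.

### 3. Admixture of the bright states

We set $K=1$ and $\xi=V_0^{-1/4}$, and we take norms over one cell. Since $g\ge B$, Eq. (4) gives $\mathcal E\ge2sB_-$. By hypothesis, $\xi^2\mathcal E$ is smaller than a constant of our choice. Restricting the trial states to dark ones gives $E_j\le\mathcal E$.

Let $\psi$ be a normalized combination of the first $j$ eigenstates of $\hat H$ at quasi-momentum $\boldsymbol q$. We write $\psi_d=P\psi$ and $\psi_b=(1-P)\psi$, and define

$$
W=\|\nabla\psi_b\|^2+\langle\psi_b|\hat V|\psi_b\rangle,\qquad T=\langle\nabla\psi_d|\nabla\psi_b\rangle .
$$

*Bounds on $\psi$.* We have $\|\nabla\psi\|^2\le\mathcal E$. Since $|\nabla P|\le C\sqrt s$, it follows that $\|\nabla\psi_d\|\le C\sqrt{\mathcal E}$.

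Because $\hat V+U\ge0$, the Trotter formula gives the pointwise inequality $|e^{-t\hat H}f|\le e^{t\nabla^2}|f|$. For bounded $t$, the free heat kernel on the torus maps $L^2$ to $L^\infty$ with norm at most $Ct^{-1/2}$. Taking $t=1/\mathcal E$ and $f=e^{t\hat H}\psi$, we obtain $\|\psi\|_\infty\le C\sqrt{\mathcal E}$.

*Bounds on $\phi=|\psi_b|$.* The definition of $W$ and Eq. (18) give $\|\nabla\phi\|\le W^{1/2}$ and $\|\rho\phi\|\le C\xi^2W^{1/2}$.

Choose a smooth periodic vector field $\boldsymbol Z$ equal to $\boldsymbol r$ near the origin. It obeys $|\boldsymbol Z|\le C\rho$ and $\nabla\cdot\boldsymbol Z\ge2-C\rho^2$. Integrating $\phi^2\,\nabla\cdot\boldsymbol Z$ by parts yields

$$
\|\phi\|^2\le C\|\rho\phi\|\,\|\nabla\phi\|+C\|\rho\phi\|^2\le C\xi^2W. \tag{21}
$$

The two-dimensional Ladyzhenskaya inequality, $\|\phi\|_4^2\le C\|\phi\|(\|\nabla\phi\|+\|\phi\|)$, then gives $\|\phi\|_4\le C\xi^{1/2}W^{1/2}$. We split the next integral at $\rho=\xi$ and apply Hölder's inequality to each part:

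$$
\int\frac{\phi}{\rho}\le\|\rho^{-1}\|_{L^{4/3}(\rho<\xi)}\|\phi\|_4+\|\rho^{-2}\|_{L^2(\rho>\xi)}\|\rho\phi\|\le C\xi W^{1/2}. \tag{22}
$$

*The nonadiabatic coupling.* Write $\psi_d=f\,d^{\otimes s}$, in a gauge where $d^\dagger\nabla d=0$ at the point considered. The term in $\nabla^2f$ is dark and is removed by $1-P$. One derivative acting on $d^{\otimes s}$ gives a vector of norm at most $C\sqrt s$. Two derivatives give a bright component of norm at most $C\sqrt s/\rho$ when they act on the same factor, and at most $Cs$ when they act on different factors. Thus

$$
|(1-P)\nabla^2\psi_d|\le C\left[\sqrt s\,|\nabla\psi_d|+\big(s+\sqrt s/\rho\big)|\psi_d|\right].
$$

We integrate $T$ by parts. The zeros contribute no boundary term, because functions vanishing near $\mathcal L$ are dense in $H^1$ and $1/\rho$ belongs to $L^p$ for $p<2$. The bounds on $\psi$, together with Eqs. (21) and (22), give

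$$
|T|\le C\xi\sqrt{s\mathcal E}\;W^{1/2}. \tag{23}
$$

*Eigenvalues.* The potential $U\ge0$ commutes with $P$. Therefore

$$
E_j\ge\langle\psi|\hat H|\psi\rangle\ge\langle\psi_d|\hat H_\infty|\psi_d\rangle+W-2|T|\ge\langle\psi_d|\hat H_\infty|\psi_d\rangle+\tfrac12W-C\xi^2s\mathcal E. \tag{24}
$$

It follows that $W\le C\mathcal E$ and, by Eq. (21), that $\|\psi_b\|^2\le C\xi^2\mathcal E\le1/2$. The functions $\psi_d$ thus span a space of dimension $j$. The min-max principle gives

$$
\mathcal E\,(1-C\xi^2\mathcal E)\le E_j+C\xi^2s\mathcal E .
$$

Since $s\le C\mathcal E$, this is the first bound in Eq. (14).

*Eigenstates.* Now let $\psi$ be the $j$th eigenstate. Taking the scalar product of its eigenvalue equation with $\psi_b$ gives

$$
W\le|T|+E_j\|\psi_b\|^2\le C\xi\sqrt{s\mathcal E}\,W^{1/2}+C\xi^2\mathcal E\,W .
$$

The last term can be absorbed in the left side, so $W\le C\xi^2s\mathcal E$. The other two bounds in Eq. (14) follow from $\langle\hat V\rangle\le W$ and Eq. (21).

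*Chern numbers.* Suppose that $E^\infty_{j+1}-E^\infty_j\ge G>0$ for all $\boldsymbol q$. By Eq. (14), this gap is open for all sufficiently large $V_0$.

The dark parts of the first $j$ eigenstates are orthonormal up to $O(\xi^4)$. By Eq. (24), their total energy exceeds $\sum_{i\le j}E_i^\infty$ by at most $O(\xi^2)$. Their total weight outside the first $j$ bands of $\hat H_\infty$ is therefore $O(\xi^2/G)$.

The spectral projectors thus converge in norm, uniformly in $\boldsymbol q$, and their Chern numbers agree for large $V_0$. Applying this to the gaps on both sides of a level completes the proof of Theorem 3.
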